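\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Band gaps at finite contrast from the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipton and Viator found explicit conditions on geometry and contrast under
which a two-phase periodic medium has band gaps and passbands in prescribed
intervals. We give a short proof of their theorems. A trial function is split
into its harmonic part inside the inclusions and a remainder, the Poincar\'e
inequality bounds the harmonic part, and the min-max principle then locates
every band edge. Layer potentials, resonance expansions and analytic
perturbation theory are not needed. The resulting gaps are wider, the contrast
thresholds are lower, and multiple eigenvalues are allowed.
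\end{abstract}

\section{Introduction}\label{intro}

A periodic array of soft inclusions in a stiff matrix blocks waves in certain
frequency ranges once the contrast is large. This paper concerns how large the
contrast must be and where these ranges lie. Let $Y=(0,1)^d$, $d=2,3$, be the
period cell. The inclusions form a nonempty open set $D$ with
$\overline D\subset Y$. The coefficient $a_k$ is periodic and equals $1$ in $D$
and $k>0$ in $Y\setminus D$. Acoustic waves, and H-polarized electromagnetic
waves when $d=2$, are governed by the self-adjoint operator
$L_k=-\nabla\cdot a_k\nabla$ in $L^2(\mathbb R^d)$ with form domain
$H^1(\mathbb R^d)$.

For $\alpha\in(-\pi,\pi]^d$ let $H^1_\alpha\subset H^1(Y)$ consist of the
restrictions of those $u\in H^1_{loc}(\mathbb R^d)$ with
$u(x+n)=e^{i\alpha\cdot n}u(x)$ for $n\in\mathbb Z^d$. The Bloch eigenvalues
$\lambda_1(k,\alpha)\le\lambda_2(k,\alpha)\le\cdots$ are the eigenvalues of the
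form $\int_Ya_k|\nabla u|^2$ on this space. We retain the constants when
$\alpha=0$, so $\lambda_1(k,0)=0$. By Floquet theory \cite{Kuchment,RS},
\begin{equation}\label{bands}
\sigma(L_k)=\bigcup_{j\ge1}[\lambda_j^-,\lambda_j^+],\qquad
\lambda_j^-=\min_\alpha\lambda_j(k,\alpha),\quad
\lambda_j^+=\max_\alpha\lambda_j(k,\alpha).
\end{equation}

Hempel and Lienau \cite{HL} identified the limits of the bands as $k\to\infty$
and showed that gaps open at Dirichlet eigenvalues of $D$ having an
eigenfunction of nonzero mean. Lipton and Viator \cite{LV} turned this into
explicit criteria at finite $k$. Building on \cite{LV1}, they diagonalize the
operator by means of electrostatic resonances, continue it to complex $k$, and
estimate the radii of convergence of series in $1/k$ for the eigenvalues. The
recent paper \cite{JLV} follows the same route. Convergence rates have also
been derived from general variational theories, by Grubi\v si\'c \cite{G} for
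large coupling limits and by Cooper, Kamotski and Smyshlyaev \cite{CKS} for
degenerating families that include $L_k$. Our aim is a direct proof of the
criteria of \cite{LV}, with their explicit constants. Theorem and section
numbers for \cite{LV} refer to the arXiv version of July 2016.

The criteria involve two spectra. Let $\delta_1\le\delta_2\le\cdots$ be the
Dirichlet eigenvalues of $-\Delta$ on $D$, let $\psi_i$ be real orthonormal
eigenfunctions, and set
\begin{equation}\label{S}
m_i=\int_D\psi_i\,dx,\qquad
S(\nu)=\nu\sum_{i:\,m_i\ne0}\frac{m_i^2}{\nu-\delta_i}-1 .
\end{equation}
The poles of $S$ are the Dirichlet eigenvalues that have an eigenfunction of
nonzero mean. The limit Neumann spectrum $\sigma_N$ consists of $0$, the
positive roots of $S$, and the Dirichlet eigenvalues that have an eigenfunction
of mean zero. Given a pole $\delta$, we write $\nu_-$ and $\nu_+$ for the
nearest elements of $\sigma_N$ strictly below and strictly above $\delta$.

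The results are easiest to state for \emph{buffered disks}. Here $d=2$ and $D$
is a union of $N$ disks of radius $a$, and the concentric disks of radius $b>a$
are disjoint and contained in $Y$ (see \cite[Section 9]{LV}). The poles of $S$
are the numbers $(\eta_{0j}/a)^2$, where $\eta_{0j}$ are the positive zeros of
the Bessel function $J_0$.

\begin{theorem}[Opening a band gap]\label{gapdisk}
For buffered disks let $\delta$ be a pole of $S$, let $h>0$, and put
\[
\overline r=\frac{\pi^2h(b^2-a^2)}{(b^2+a^2)+\pi^2h(b^2+3a^2)} .
\]
If
\begin{equation}\label{kgap}
k>\overline r^{\,-1}\Big(1+\frac{h\nu_+}{1-\delta/\nu_+}\Big),
\end{equation}
then the following interval is nonempty and
\begin{equation}\label{gap}
\sigma(L_k)\cap
\Big(\delta,\ \nu_+\Big(1-\frac{\nu_+h}{k\overline r-1}\Big)\Big)=\emptyset .
\end{equation}
\end{theorem}

\begin{theorem}[Persistence of passbands]\label{passdisk}
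For buffered disks let $\delta$ be a pole of $S$, let $h>0$, and put
\[
\underline r=\frac{2\pi^2h(b^2-a^2)}{(b^2+a^2)+2\pi^2h(b^2+3a^2)} .
\]
If
\begin{equation}\label{kpass}
k>\underline r^{-1}\Big(1+\frac{h\delta}{1-\nu_-/\delta}\Big),
\end{equation}
then the following interval has positive length and
\begin{equation}\label{pass}
\sigma(L_k)\supset
\Big[\nu_-,\ \delta\Big(1-\frac{\delta h}{k\underline r-1}\Big)\Big].
\end{equation}
\end{theorem}

Theorems 1.1 and 1.2 of \cite{LV} are the case in which $h$ is their number
$d_j$, half the distance from $\nu_+^{-1}$, respectively $\delta^{-1}$, to the
nearest other reciprocal limit eigenvalue.\footnote{The list $\sigma_N$ given
for disks in \cite{LV} omits $0$ and the poles of $S$. Since $S$ has a root
between any two consecutive poles, this does not change $\nu_\pm$, except that
our convention supplies $\nu_-=0$ at the lowest pole.} The fundamental theorems
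for general shapes, \cite[Theorems 10.2 and 10.3]{LV}, are contained in
Theorems \ref{gapgen} and \ref{passgen} below.

Our approach rests on one observation. Write a trial function as $u=v+w$, where
$v$ is constant outside $D$ and $w$ is harmonic in $D$. The energies of $v$ and
$w$ add, and the energy of $v$ does not involve $k$. The geometric hypothesis of
\cite{LV} says that a fixed fraction of $\int_Y|\nabla w|^2$ lies outside $D$,
where it is weighted by $k$. So $w$ is small in $L^2$ compared with its energy,
and the min-max principle converts this into a lower bound for every eigenvalue.

The ingredients are known. The comparison spaces and the interlacing of the
limit spectra come from \cite{HL}. The splitting and the Poincar\'e constants
appear in \cite{LV1,LV}, where they lead to a norm bound on the difference of
two solution operators \cite[Section 11]{LV}. The passage from a projection
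error to a lower bound of the form $\tau/(1+\varepsilon\tau)$ is borrowed from
finite element analysis; see Liu and Oishi \cite{LO}, Liu \cite{Liu}, and
Carstensen and Gedicke \cite{CG}. What is new here is that these suffice for the
theorems of \cite{LV}, together with a refinement for disks. Apart from standard
facts on Sobolev spaces, we quote only \eqref{bands} and the min-max principle.

Section \ref{setting} fixes the variational setting and the class of
geometries, and Section \ref{limit} describes the limit spectra. The general
theorems are stated in Section \ref{main} and reduced to an error estimate for
the band edges, which is derived in Section \ref{derivation}. This completes the
proof for general shapes. Section \ref{disks} supplies the constants for disks,
and Section \ref{reciprocal} treats the reciprocal problem.

\section{Hilbert space setting and scatterers of general shape}\label{setting}

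We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and omit the subscript when
$E=Y$. The energy is
\[
B_k[u]=k\|\nabla u\|_{Y\setminus D}^2+\|\nabla u\|_D^2 .
\]
On any infinite dimensional closed subspace $X$ of $H^1(Y)$ this form has
eigenvalues $\lambda_1(X)\le\lambda_2(X)\le\cdots\to\infty$ relative to the
$L^2(Y)$ inner product. The min-max principle \cite[Section XIII.1]{RS} states
that
\begin{equation}\label{minmax}
\lambda_j(X)=\max_{Z}\ \inf_{0\ne u\in Z}\frac{B_k[u]}{\|u\|^2},
\end{equation}
where $Z$ runs over the subspaces of $X$ of codimension at most $j-1$. The
maximum is attained when $Z$ is the $L^2$-orthogonal complement of the first
$j-1$ eigenfunctions. In particular, $X'\subset X$ implies
$\lambda_j(X)\le\lambda_j(X')$. If $X'$ has codimension one in $X$, then also
$\lambda_j(X')\le\lambda_{j+1}(X)$.

Our only assumption on the geometry is that, for some $\rho\in(0,1)$,
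\begin{equation}\label{H}
\|\nabla w\|_{Y\setminus D}^2\ge\rho\|\nabla w\|^2
\quad\text{for every $w\in H^1(Y)$ that is harmonic in $D$.}
\end{equation}
This covers the class $P_\theta$ of \cite[Section 8]{LV}. Membership in that
class requires
\begin{equation}\label{Ptheta}
\|\nabla g\|_{Y\setminus D}^2\ge\theta\|\nabla g\|_D^2
\end{equation}
for all $g\in H^1(Y)$ that are harmonic in each phase and have zero normal
derivative on $\partial Y$. Given $w$ as in \eqref{H}, minimize
$\|\nabla g\|_{Y\setminus D}$ over the $g\in H^1(Y)$ that equal $w$ in $D$. The
minimizer is admissible in \eqref{Ptheta}, so
$\|\nabla w\|^2_{Y\setminus D}\ge\|\nabla g\|^2_{Y\setminus D}
\ge\theta\|\nabla w\|_D^2$. Thus \eqref{H} holds with $\rho=\theta/(1+\theta)$,
and hence with the value $\rho=\min\{1/2,\theta/2\}$ used in \cite{LV}. For
comparison with that paper we set
\[
\mu^*=\rho-\tfrac12,\qquad z^*=\frac{\mu^*+1/2}{\mu^*-1/2}.
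\]

\section{Spectra in the high contrast limit}\label{limit}

Extend the functions in $H^1_0(D)$ by zero to $Y$. On $H^1_0(D)$ and on
$\mathbb C+H^1_0(D)$ the energy does not depend on $k$. The eigenvalues on the
first space are the $\delta_j$. Denote those on the second by
$0=\nu_1<\nu_2\le\cdots$. The following facts are due to \cite{HL}; we include a
proof.

\begin{lemma}[Strict interlacing]\label{interlace}
The set of the $\nu_j$ is $\sigma_N$. If $\delta$ is a pole of $S$ and
$p,\dots,q$ are all the indices $i$ with $\delta_i=\delta$, then $\nu_-=\nu_p$
and $\nu_+=\nu_{q+1}$.
\end{lemma}

\begin{proof}
Let $\nu>0$ and $u=c+\sum_ic_i\psi_i\in\mathbb C+H^1_0(D)$. Testing against $1$
and against each $\psi_i$ shows that the eigenvalue equation for $u$ is
equivalent to
\[
c+\sum_ic_im_i=0,\qquad(\delta_i-\nu)c_i=\nu cm_i\quad(i\ge1).
\]
The nonzero solutions with $c=0$ are the Dirichlet eigenfunctions for $\nu$ that
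have mean zero. If $c\ne0$, the second equation shows that $\nu$ is not a pole,
and substituting it into the first gives $S(\nu)=0$. Conversely, a root of $S$
gives a solution with $c=1$: take $c_i=\nu m_i/(\delta_i-\nu)$ when $m_i\ne0$
and $c_i=0$ otherwise. This proves the first claim.

Since $H^1_0(D)$ has codimension one in $\mathbb C+H^1_0(D)$, we have
$\nu_j\le\delta_j\le\nu_{j+1}$. Hence $\nu_p\le\delta\le\nu_{q+1}$, and the
$q-p$ eigenvalues $\nu_j$ with $p<j\le q$ equal $\delta$. At the pole $\delta$
only $c=0$ is possible, and the mean zero condition removes one dimension from
the Dirichlet eigenspace. So $\delta$ occurs exactly $q-p$ times among the
$\nu_j$, and therefore $\nu_p<\delta<\nu_{q+1}$.
\end{proof}

\section{Opening band gaps and persistence of passbands}\label{main}

Both theorems of this section follow from an estimate for the band edges, which
is proved in Section \ref{derivation}.

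\begin{theorem}[Error estimates for the band edges]\label{edges}
If \eqref{H} holds, then for all $k>0$ and $j\ge1$,
\[
\frac{\nu_j}{1+\nu_j/(\pi^2\rho k)}\le\lambda_j^-\le\nu_j,\qquad
\frac{\delta_j}{1+\delta_j/(d\pi^2\rho k)}\le\lambda_j^+\le\delta_j .
\]
\end{theorem}

Below, an interval whose endpoints are in the wrong order is understood to be
empty.

\begin{theorem}[Opening a band gap]\label{gapgen}
Assume \eqref{H} and let $\delta$ be a pole of $S$. For every $k>0$,
\[
\sigma(L_k)\cap\Big(\delta,\ \frac{\nu_+}{1+\nu_+/(\pi^2\rho k)}\Big)=\emptyset,
\]
and this interval is nonempty as soon as
$k>[\pi^2\rho(\delta^{-1}-\nu_+^{-1})]^{-1}$. In particular, for any $h>0$ and
\[
\overline r=\frac{\pi^2h|z^*|}{\frac1{1/2-\mu^*}+\pi^2h},
\]
condition \eqref{kgap} implies the band gap \eqref{gap}.
\end{theorem}

\begin{theorem}[Persistence of passbands]\label{passgen}
Assume \eqref{H} and let $\delta$ be a pole of $S$. For every $k>0$,
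\[
\sigma(L_k)\supset\Big[\nu_-,\ \frac{\delta}{1+\delta/(d\pi^2\rho k)}\Big].
\]
In particular, for any $h>0$ and
\[
\underline r=\frac{d\pi^2h|z^*|}{\frac1{1/2-\mu^*}+d\pi^2h},
\]
condition \eqref{kpass} implies the passband \eqref{pass}.
\end{theorem}

Taking $D$ in $P_\theta$, $\delta$ simple and $h=d_j$ gives Theorems 10.2 and
10.3 of \cite{LV}.

\begin{proof}[Proof of Theorems \ref{gapgen} and \ref{passgen}]
Choose $p$ and $q$ as in Lemma \ref{interlace}. The bands with $j\le q$ lie in
$[0,\delta]$, because $\lambda_j^+\le\delta_j$. The bands with $j>q$ lie in
$[\lambda^-_{q+1},\infty)$. The $p$th band contains $[\nu_-,\lambda_p^+]$,
because $\lambda_p^-\le\nu_p=\nu_-$. Thus
\begin{equation}\label{count}
\sigma(L_k)\cap(\delta,\lambda_{q+1}^-)=\emptyset,\qquad
\sigma(L_k)\supset[\nu_-,\lambda_p^+].
\end{equation}
The lower bounds of Theorem \ref{edges}, with $\nu_{q+1}=\nu_+$ and
$\delta_p=\delta$, give the first assertion of each theorem.

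It remains to compare constants. Conditions \eqref{kgap} and \eqref{kpass} say
exactly that $k\overline r>1$, respectively $k\underline r>1$, and that the
corresponding interval has positive length. If $\tau,\kappa>0$, $r\le\kappa h$
and $kr>1$, then $h/(kr-1)>1/(\kappa k)$, and so
\begin{equation}\label{compare}
\tau\Big(1-\frac{\tau h}{kr-1}\Big)<\tau\Big(1-\frac{\tau}{\kappa k}\Big)
<\frac{\tau}{1+\tau/(\kappa k)} .
\end{equation}
Since $|z^*|(1/2-\mu^*)=\rho$, we have $\overline r\le\pi^2\rho h$ and
$\underline r\le d\pi^2\rho h$. Apply \eqref{compare} with
$(\tau,\kappa)=(\nu_+,\pi^2\rho)$ and with $(\tau,\kappa)=(\delta,d\pi^2\rho)$.
\end{proof}

\section{Derivation of the error estimates}\label{derivation}

We now prove Theorem \ref{edges}. Put $\hat\alpha=(\pi,\dots,\pi)$. We have
$H^1_0(D)\subset H^1_\alpha\subset H^1(Y)$ for every $\alpha$, and
$\mathbb C+H^1_0(D)\subset H^1_\alpha$ for $\alpha=0$. Therefore
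\begin{equation}\label{bracket}
\lambda_j(H^1(Y))\le\lambda_j^-\le\nu_j,\qquad
\lambda_j(H^1_{\hat\alpha})\le\lambda_j^+\le\delta_j .
\end{equation}
It suffices to bound the two leftmost terms from below. We treat the Neumann
case (N) and the antiperiodic case (A) together, in the notation
\[
\begin{array}{c|cccc}
 & X & V & \tau_j=\lambda_j(V) & \Lambda\\ \hline
\text{(N)} & H^1(Y) & \mathbb C+H^1_0(D) & \nu_j & \pi^2\\
\text{(A)} & H^1_{\hat\alpha} & H^1_0(D) & \delta_j & d\pi^2
\end{array}
\]
We may assume $\tau_j>0$.

Given $u\in X$, subtract the unique element of $H^1_0(D)$ that leaves a function
harmonic in $D$. In case (N), also subtract the constant that makes the mean
over $Y$ zero. This gives a splitting $u=v+w$, linear in $u$, with $v\in V$ and
with $w\in X$ harmonic in $D$. Since $\nabla v=0$ outside $D$ and
$\int_D\nabla v\cdot\nabla\overline w=0$,
\begin{equation}\label{split}
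B_k[u]=B_k[v]+B_k[w].
\end{equation}
The Poincar\'e inequality $\Lambda\|w\|^2\le\|\nabla w\|^2$ holds in both cases,
as one sees by expanding $w$ in products of cosines in case (N) and in the
functions $e^{i(2\pi n+\hat\alpha)\cdot x}$ in case (A). Together with \eqref{H}
it gives
\begin{equation}\label{small}
\|w\|^2\le\frac{\|\nabla w\|_{Y\setminus D}^2}{\Lambda\rho}
\le\varepsilon B_k[w],\qquad\varepsilon=\frac1{\Lambda\rho k}.
\end{equation}

Let $Z$ be the set of $u\in X$ whose component $v$ is $L^2$-orthogonal to the
first $j-1$ eigenfunctions on $V$. This subspace has codimension at most $j-1$,
and $\|v\|^2\le\tau_j^{-1}B_k[v]$ for $u\in Z$. For such $u$, the Cauchy--Schwarz
inequality and \eqref{split} yield
\[
\|u\|\le\|v\|+\|w\|
\le\tau_j^{-1/2}B_k[v]^{1/2}+\varepsilon^{1/2}B_k[w]^{1/2}
\le(\tau_j^{-1}+\varepsilon)^{1/2}B_k[u]^{1/2}.
\]
By \eqref{minmax}, $\lambda_j(X)\ge\tau_j/(1+\varepsilon\tau_j)$. In view of
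\eqref{bracket}, this proves Theorem \ref{edges}.\qed

\section{Explicit constants for disks}\label{disks}

For buffered disks set $\theta=(b^2-a^2)/(b^2+a^2)$. Substituting
$\rho=\theta/2$ into Theorems \ref{gapgen} and \ref{passgen} gives Theorems
\ref{gapdisk} and \ref{passdisk} with $2(b^2+a^2)$ in place of $(b^2+a^2)$ in the
denominators of $\overline r$ and $\underline r$. This weaker form is what the
substitution in \cite[Section 9]{LV} produces, and the factor $2$ also appears
in \cite{JLV}. To obtain the constants as printed in
\cite[Theorems 1.1 and 1.2]{LV}, we use the fact that $v$ does not interact with
the oscillation of $w$ outside $D$.

We need two inequalities. The first is Bruno's \cite{Bruno}.

\begin{lemma}\label{annulus}
If $f\in H^1(Y)$ is harmonic in the buffered disks $D$, then
\begin{align}
\theta\|\nabla f\|_D^2&\le\|\nabla f\|_{Y\setminus D}^2,\label{bruno}\\
2\theta\|f\|_D^2&\le\|f\|_{Y\setminus D}^2
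+\tfrac1{20}\|\nabla f\|_{Y\setminus D}^2 .\label{mass}
\end{align}
\end{lemma}

\begin{proof}
The buffers are disjoint, so it is enough to prove both inequalities with $D$
replaced by one disk $U=\{r<a\}$ and $Y\setminus D$ by its buffer
$R=\{a<r<b\}$. In $R$ write $f=\sum_nf_n(s)e^{in\varphi}$, where $s=\log(r/a)$
ranges from $0$ to $\ell=\log(b/a)$. Then
\[
\|\nabla f\|_U^2=2\pi\sum_n|n||f_n(0)|^2,\qquad
\|\nabla f\|_R^2=2\pi\sum_n\int_0^\ell\big(|f_n'|^2+n^2|f_n|^2\big)\,ds .
\]
For given $f_n(0)$ the last integral is least for a multiple of
$\cosh n(\ell-s)$, when it equals $|n|\tanh(|n|\ell)|f_n(0)|^2$. Since
$\tanh\ell=\theta$, this proves \eqref{bruno}.

Next let $M(r)=\int_0^{2\pi}|f(r,\varphi)|^2d\varphi$. As $f$ is harmonic in
$U$, the function $M$ is nondecreasing on $(0,a]$, so
$\|f\|_U^2\le a^2M(a)/2$. Integration by parts gives
\[
(b^2-a^2)M(a)=\int_a^b\big(2rM-(b^2-r^2)M'\big)\,dr
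\le2\|f\|_R^2+2\,\frac{b^2-a^2}{a}\|f\|_R\|\nabla f\|_R .
\]
Therefore
\[
\|f\|_U^2\le\frac{a^2}{b^2-a^2}\|f\|_R^2+a\|f\|_R\|\nabla f\|_R
\le\frac1{2\theta}\|f\|_R^2+\frac{a^2}2\|\nabla f\|_R^2 .
\]
With $x=a^2/b^2$ we have $\theta a^2=b^2x(1-x)/(1+x)\le b^2/5\le1/20$, because
$5x^2-4x+1>0$ and $b\le1/2$. This proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{gapdisk} and \ref{passdisk}]
Keep the notation of Section \ref{derivation}, and note that
$\Lambda\le2\pi^2<20$. We claim that
\begin{equation}\label{diskedge}
\lambda_j(X)\ge\tau_j(1-t),\qquad t=\frac{\tau_j}{\Lambda\theta k}.
\end{equation}
We may assume $0<t<1$. Let $u=v+w\in Z$ and $Q=\|\nabla w\|^2_{Y\setminus D}$. By
\eqref{bruno} and the Poincar\'e inequality,
\begin{equation}\label{wbound}
\|w\|^2\le\frac{1+\theta}{\Lambda\theta}\,Q\le\frac{2t}{\tau_j}B_k[w].
\end{equation}

Let $c$ be the average of $w$ over $Y\setminus D$ in case (N), and let $c=0$ in
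case (A). Put $w_1=(w-c)\chi_{Y\setminus D}$ and $w_0=w-w_1$. Outside $D$, both
$v$ and $w_0$ are constant in case (N) and zero in case (A). Hence $w_1$ is
$L^2$-orthogonal to both. Moreover $\|w_0\|\le\|w_0-c\|=\|w-c\|_D$, since $w_0$
has mean zero in case (N). Applying \eqref{mass} to $f=w-c$ gives
$2\theta\|w_0\|^2\le\|w_1\|^2+Q/\Lambda$. Add $\|w_0\|^2$ to both sides and use
\eqref{wbound} to get
\[
(1+2\theta)\|w_0\|^2\le\|w\|^2+\frac Q\Lambda
\le\frac{1+2\theta}{\Lambda\theta}\,Q,
\qquad\text{so that}\qquad\|w_0\|^2\le\frac t{\tau_j}B_k[w].
\]
Consequently
\begin{align*}
\|u\|^2=\|v+w_0\|^2+\|w_1\|^2
&\le\frac{\|v\|^2}{1-t}+\frac{\|w_0\|^2}{t}+\|w_1\|^2
=\frac{\|v\|^2}{1-t}+\frac{1-t}{t}\|w_0\|^2+\|w\|^2\\
&\le\frac{B_k[v]}{\tau_j(1-t)}+\frac{1+t}{\tau_j}B_k[w]
\le\frac{B_k[u]}{\tau_j(1-t)},
\end{align*}
and \eqref{diskedge} follows from \eqref{minmax}.

By \eqref{bracket} and \eqref{diskedge},
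\[
\lambda_{q+1}^-\ge\nu_+\Big(1-\frac{\nu_+}{\pi^2\theta k}\Big),\qquad
\lambda_p^+\ge\delta\Big(1-\frac{\delta}{2\pi^2\theta k}\Big).
\]
The radii in Theorems \ref{gapdisk} and \ref{passdisk} satisfy
$\overline r\le\pi^2\theta h$ and $\underline r\le2\pi^2\theta h$. Both theorems
now follow from \eqref{count} and the first inequality in \eqref{compare}.
\end{proof}

\section{Reciprocal relation and applications}\label{reciprocal}

The operator with coefficient $1/k$ in the inclusions and $1$ in the matrix is
$\tilde L_k=k^{-1}L_k$, so $\sigma(\tilde L_k)=k^{-1}\sigma(L_k)$. Every gap and
passband above therefore gives one for $\tilde L_k$ after division by $k$. For
disks, Theorems \ref{gapdisk} and \ref{passdisk} yield in this way the results
of \cite[Theorems 12.1 and 12.2]{LV} on H-polarized modes in arrays of high
permittivity rods.

This recovers all the band gap and passband criteria of \cite{LV}. The series
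expansions developed there carry further information, such as higher order
corrections and continuation to complex $k$, which we do not address.

\end{document}
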